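\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\allowdisplaybreaks

\begin{document}

\title{The Wilson-Fisher fixed point of the functional renormalisation group\\ to all orders in $1/N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the untruncated functional renormalisation group equation for the Wilson-Fisher fixed point of the $O(N)$ model to all orders in $1/N$, for $2<d<4$ and any smooth, non-increasing, rapidly decaying regulator. The solution is given by an explicit recursion, is regular at all momenta and field values, and is unique up to the normalisation of the field. An expansion about a particular bilocal field configuration turns out to be a perfect truncation at every order. We prove that the exponents $\eta$, $\nu$ and $\omega$ of this solution are regulator-independent to all orders. At order $1/N$ we give the fixed point action in closed form, and we obtain the exact corrections to the three exponents directly from the flow.
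\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The critical $O(N)$ model can be expanded in $1/N$ in any dimension between two and four \cite{Moshe}. Its critical exponents have long been known to several orders from Feynman diagrams and conformal self-consistency equations \cite{Ma,Vasiliev}. These methods do not produce the object on which Wilson's picture of criticality rests, namely a fixed point of an exact renormalisation group equation.

In the functional renormalisation group (FRG) \cite{Wetterich,Morris94,Dupuis}, this equation governs the effective average action $\Gamma_k$,
\begin{equation}\label{eq:wetterich}
 \partial_t\Gamma_k=\frac12\Tr\Big[\big(\Gamma_k^{(2)}+\mathcal R_k\big)^{-1}\partial_t\mathcal R_k\Big]\,,\qquad t=\ln k\,,
\end{equation}
where the regulator $\mathcal R_k$ suppresses modes with momenta below $k$. In practice the equation is truncated, and the results then depend on the regulator. How to control this dependence is still under study \cite{Bonanno}, and the most common scheme, the derivative expansion, was recently shown to diverge in perturbation theory \cite{Morris26}. Untruncated solutions for a general regulator are therefore valuable.

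Such solutions are known at $N=\infty$. The potential goes back to Wegner and Houghton \cite{WH}, and the full functional flow was solved by D'Attanasio and Morris \cite{DM}, see also \cite{Sonoda}. Knorr \cite{Knorr} constructed all fixed point correlators for a general regulator. He showed that the derivative expansion is a \emph{perfect truncation} at $N=\infty$, meaning that higher orders do not feed back into lower ones. He also found that this property fails at order $1/N$, where an infinite tower of coupled integro-differential equations appears, and left open how to extract even the first corrections to the exponents. Recent work on composite operators \cite{PS} and conformal invariance \cite{Cabrera} concerns the leading order. Beyond it, momentum-dependent truncations capture parts of the $1/N$ correction \cite{Benitez,Hasselmann}. The closest result we know is that of Ma and Lee \cite{MaLee}, who wrote the first two corrections to a Wilson action with a particular cutoff as loops of an auxiliary field. These corrections are left as lattice expressions at finite scale, without a determination of their fixed point limit or of the anomalous dimension.

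Here we solve the problem for the $O(N)$ model at every order in $1/N$. For each regulator in the class specified below, we show the following.
\begin{enumerate}
\item The large $N$ fixed point extends to a regular solution of \eqref{eq:wetterich} to all orders. The extension is unique up to field normalisation and is given by the recursion \eqref{eq:solution}.
\item There is a vertex expansion that is a perfect truncation at all orders.
\item The exponents $\eta$, $\nu$ and $\omega$ are determined at all orders and do not depend on the regulator.
\item At order $1/N$ the action has the closed form \eqref{eq:F1}, with the potential \eqref{eq:v1}.
\end{enumerate}
All series in $1/N$ are formal power series, and we make no claim about their convergence. The values of the exponents at order $1/N$ are known \cite{Ma,Moshe} and serve as a check.

Several ingredients are borrowed. Bilocal invariants are standard in collective field theory \cite{JS}. The sum of the field bilinear and the propagator, which we use to integrate the flow, appears as a large $N$ composite operator in \cite{PS}. Treating a few relevant terms separately and integrating the rest down from the ultraviolet follows Polchinski \cite{Polchinski}. The link between $\eta$ and a marginal redundant operator is due to Wegner \cite{Wegner}, see also \cite{Rosten}. For hierarchical models, a fixed point at large finite $N$ was constructed in \cite{GK}. The new step is the asymptotic expansion \eqref{eq:key}, which inverts the linearised flow on functionals with arbitrary momentum dependence.

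Section \ref{sec:ON} contains the construction. We set up the flow in subsections \ref{sec:flow}--\ref{sec:hierarchy}, solve its linearisation in \ref{sec:linear}, and prove the first three statements in \ref{sec:fp}--\ref{sec:regdep}. Section \ref{sec:NLO} works out the order $1/N$, and section \ref{sec:summary} is a summary.

\section{O(N) model at all orders}\label{sec:ON}

\subsection{Exact flow equation}\label{sec:flow}

We write $\Gamma_k=NF_k$ and $\mathcal R_k=NR_k$, with
\begin{equation}
 R_k(q^2)=Z_k\,k^2R(q^2/k^2)\,,\qquad \eta=-\partial_t\ln Z_k\,.
\end{equation}
We call $R$ \emph{admissible} if it is smooth and non-increasing on $[0,\infty)$, has $R(0)>0$, and decays faster than any power together with all its derivatives. Admissible regulators form a convex set, and $\dot R\equiv2R-2q^2R'\geq0$. We abbreviate $\int_q=\int\dd^dq/(2\pi)^d$.\footnote{In $d=3$ all integrals are ordinary ones. For non-integer $d$ our statements are meant in the sense of the usual dimensional continuation \cite{Wilson}. A continued angular average is bounded by finitely many derivatives of its integrand, so the estimates below are unaffected. Positivity is used only for integrals with at most one external momentum, whose measure remains positive.}

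An $O(N)$-invariant action depends on the field through
\begin{equation}
 \chi(x,y)=\phi^a(x)\phi^a(y)\,,\qquad \rho(x)=\tfrac12\chi(x,x)\,.
\end{equation}
Primes on functionals denote $\chi$-derivatives, $\delta F=\tr[F'\delta\chi]$, where $\tr$ is the trace over positions only. In dimensionless variables, \eqref{eq:wetterich} becomes
\begin{equation}\label{eq:flow}
 \partial_tF=\Phi\equiv\tr\big[F'(\cD+\eta)\chi\big]+B_{\dot R-\eta R}\,,\qquad
 B_A=\frac1{2N}\Tr\big[A\,(F_{\phi\phi}+R)^{-1}\big]\,.
\end{equation}
Here $\cD$ generates the dilatations $D_\lambda\chi(x,y)=\lambda^{d-2}\chi(\lambda x,\lambda y)$. As usual, the volume scales as $\lambda^{-d}$ under them.

To display the dependence on $N$, let $J$ be the linear map $\delta\phi\mapsto\delta\chi$. The Hessian is
\begin{equation}
 F_{\phi\phi}+R=\mathsf G^{-1}\delta^{ab}+J^TF''J\,,\qquad \mathsf G=(2F'+R)^{-1}\,.
\end{equation}
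For symmetric kernels $M$ and $h$ we have $(J^Th)^a=2h\phi^a$, so that $C_M\equiv JMJ^T$ acts as $C_Mh=2(Mh\chi+\chi hM)$. The Woodbury identity gives
\begin{equation}\label{eq:B}
 B_A=\frac12\tr[A\,\mathsf G]-\frac1{2N}\tr_2\Big[C_{\mathsf GA\mathsf G}\,\big(1+F''C_{\mathsf G}\big)^{-1}F''\Big]\,,
\end{equation}
where $\tr_2$ is the trace over symmetric kernels. This equation is exact for all $N$ and involves only $\chi$.

\subsection{Regular functionals}\label{sec:regular}

We now specify the space in which the flow is solved. Put $X=(x+y)/2$ and $z=x-y$. A \emph{background} is a configuration
\begin{equation}
 \chi=\int m(\dd q)\cos(q\cdot z)\,,
\end{equation}
where $m$ is a positive, rotation-invariant measure with finite moments. Backgrounds form a convex set, and we call a subset bounded if each moment is bounded on it. A constant field has $m=2\rho\,\delta$, with $\delta$ the unit mass at $q=0$. The other backgrounds are limits of superpositions of spirals $(\cos q\cdot x,\sin q\cdot x)$ in orthogonal planes of field space, so they become accessible as $N\to\infty$.

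We describe a functional $S$ by its vertices $S^{(j)}(m;Q_1,q_1;\dots;Q_j,q_j)$, $j\geq0$. These are its derivatives per unit volume at the background $m$ along the modes $e^{iQ_i\cdot X}\cos(q_i\cdot z)$, with $\sum_iQ_i=0$. We call $S$ \emph{regular} if:
\begin{enumerate}
\item[(a)] the vertices are symmetric, $O(d)$-invariant, and even in each $q_i$;
\item[(b)] they are smooth in the momenta, and they and each of their momentum derivatives are polynomially bounded, uniformly on bounded sets of backgrounds;
\item[(c)] along a segment $m_\tau=m_0+\tau(m_1-m_0)$ they obey
$\partial_\tau S^{(j)}(m_\tau;\dots)=\int(m_1-m_0)(\dd q)\,S^{(j+1)}(m_\tau;\dots;0,q)$.
\end{enumerate}
Condition (b) is quasi-locality, and (c) says that the vertices at different backgrounds belong to the same functional. Equations between functionals are meant vertex by vertex.

By the chain rule, every $\phi$-vertex at constant field is a finite sum of $\chi$-vertices. A regular solution of \eqref{eq:flow} therefore solves the usual hierarchy of vertex flows, with vertices that are smooth for all momenta and all $\rho\geq0$.

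\subsection{Expansion of the fixed point equation}\label{sec:hierarchy}

We look for a solution of $\Phi=0$ of the form
\begin{equation}
 F=\sum_{n\geq0}N^{-n}F_n\,,\qquad\eta=\sum_{n\geq1}N^{-n}\eta_n\,.
\end{equation}
Let $G[\sigma]=(-\partial^2+R+\sigma)^{-1}$ and $w[\sigma]=G\dot RG$, and denote their values at $\sigma=0$ by $G_*$ and $w_*$. The leading term is the known fixed point \cite{DM,Knorr,PS}. Up to a constant,
\begin{equation}\label{eq:F0}
 F_0=\int\dd^dx\Big[\tfrac12(\partial\phi)^2+\sigma(\rho-\rho_*)\Big]+\tfrac12\tr\big[\ln(1+G_*\sigma)-G_*\sigma\big]\,,\qquad
 \rho_*=\frac12\int_q\Big(\frac1{q^2}-G_*(q)\Big)\,.
\end{equation}
The field $\sigma=\sigma[\rho]$ is fixed by stationarity, that is by the gap equation
\begin{equation}\label{eq:gap}
 \big(\chi+G[\sigma]-(-\partial^2)^{-1}\big)(x,x)=0\,.
\end{equation}
Thus $2F_0'=-\partial^2+\sigma$.

Let us check that $F_0$ is regular. On a background, $\sigma$ is a constant $u$ with
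\begin{equation}
 \rho=\frac12\int_q\Big(\frac1{q^2}-\frac1{q^2+R+u}\Big)\,.
\end{equation}
The right-hand side increases strictly and without bound for $u>u_{\min}=-\min_q(q^2+R)$. Its limit at $u_{\min}$ is negative. Indeed, if the minimum is attained at some $q\neq0$, the limit is $-\infty$. Otherwise $u_{\min}=-R(0)$, and $q^2+R-R(0)\leq q^2$ with strict inequality at large $q$. So $u(\rho)$ is smooth for $\rho\geq0$, with $u_{\min}<u(0)<0$. On bounded sets of backgrounds, $G(q)$ therefore lies between two positive multiples of $(1+q^2)^{-1}$. Differentiating \eqref{eq:gap} expresses the derivatives of $\sigma[\rho]$ through convergent one-loop integrals and the inverse of the bubble $\frac12\int_qG(q)G(q+Q)$. The region $|q|<1$ alone bounds the bubble from below by a multiple of $(1+Q^2)^{-1}$. This gives (b), while (a) and (c) hold by construction.

Next, let $(\iota h)(x)=\frac12h(x,x)$. Then $F_0''=\iota^T(\delta\sigma/\delta\rho)\,\iota$. The kernel of $\delta\rho/\delta\sigma$ is $\frac12G(x,y)^2$, and that of $\iota C_G\iota^T$ is $G(x,y)\chi(x,y)$. Hence
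\begin{equation}\label{eq:K}
 (1+F_0''C_G)^{-1}F_0''=\iota^TK^{-1}\iota\,,\qquad K(x,y)=\tfrac12G(x,y)^2+G(x,y)\chi(x,y)\,.
\end{equation}
On a background, $K(Q)$ is the bubble plus $\int m(\dd q)G(Q+q)\geq0$. So $K^{-1}$ and its derivatives are polynomially bounded as well.

The coefficient of $N^{-n}$ in $\Phi=0$ now reads
\begin{equation}\label{eq:ordern}
 \cL F_n+\eta_nE+S_n=0\,,\qquad
 \cL S=\tr\big[S'(\cD\chi-w[\sigma])\big]\,,\qquad
 E=\tfrac12\tr\big[(-\partial^2+\sigma)\chi-RG\big]\,.
\end{equation}
The source $S_n$ is the coefficient of $N^{-n}$ in $\Phi$ with $F_n$ and $\eta_n$ set to zero. For example,
\begin{equation}\label{eq:S1}
 S_1=-\frac12\int\dd^dx\,\dd^dy\;K^{-1}(x,y)\,w(x,y)\,\chi(x,y)\,.
\end{equation}

\emph{If $F_1,\dots,F_{n-1}$ are regular, then so is $S_n$.} To see this, expand \eqref{eq:B} in $1/N$ and about a background. Each vertex is a finite sum of closed chains built from $G$, $K^{-1}$, vertices of lower order, and one factor $R$ or $\dot R$. In the second term of \eqref{eq:B}, consecutive vertices are joined by an operator $C$, which contains one factor $\chi$. This factor is either an external mode, whose momenta are fixed, or the background, whose momentum is integrated against $m$. Thus only one unrestricted loop momentum remains, and we route it through the regulator. The rest of the integrand is smooth with polynomially bounded derivatives. All integrals therefore converge, may be differentiated under the integral sign, and satisfy (a)--(c). The terms $\eta_l\tr[F_{n-l}'\chi]$ contain no loop and are regular too. The same argument shows that $E$ is regular and that $\cL$ preserves regularity.

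\subsection{Solution of the linearised flow}\label{sec:linear}

The operator $\cL$ is of first order, so we can invert it along its characteristics. With $\sigma_\lambda(x)=\lambda^2\sigma(\lambda x)$, define for $0<\lambda\leq1$
\begin{equation}\label{eq:T}
 T_\lambda\chi=D_\lambda\big(\chi+G[\sigma]\big)-G[\sigma_\lambda]
 =D_\lambda\chi+\int_\lambda^1\frac{\dd s}s\,D_{\lambda/s}\,w[\sigma_s]\,.
\end{equation}
The two forms agree because $D_\kappa G[\sigma_{\lambda/\kappa}]$ is the propagator in the field $\sigma_\lambda$ with regulator $\kappa^2R(q^2/\kappa^2)$.

Since $(-\partial^2)^{-1}$ is invariant under $D_\lambda$, the first form shows that $\sigma_\lambda$ solves the gap equation for $T_\lambda\chi$. It follows that $T_\lambda T_\kappa=T_{\lambda\kappa}$. Differentiating the second form gives
\begin{equation}\label{eq:generator}
 \lambda\partial_\lambda(S\circ T_\lambda)=(\cL S)\circ T_\lambda\,.
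\end{equation}
The second form also shows that $T_\lambda$ maps a bounded set of backgrounds into a bounded set of backgrounds, uniformly in $\lambda$. Here we use $\dot R\geq0$, $d>2$ and $s^2u\geq u(0)$. The background
\begin{equation}\label{eq:chistar}
 \chi_*=\int_0^1\frac{\dd\kappa}\kappa D_\kappa w_*\,,\qquad
 m_*(\dd q)=\Big(\frac1{q^2}-\frac1{q^2+R(q^2)}\Big)\frac{\dd^dq}{(2\pi)^d}\,,
\end{equation}
has $\sigma=0$ and is fixed by $T_\lambda$.

We will need four eigenfunctionals, with $O_a\circ T_\lambda=\lambda^{-\vartheta_a}O_a$:
\begin{equation}\label{eq:Oa}
 O_j=\int\dd^dx\,\sigma^j\,,\quad\vartheta_j=d-2j\quad(j=0,1,2)\,,\qquad\qquad O_E=E\,,\quad\vartheta_E=0\,.
\end{equation}
The first three relations are immediate. For the last, put $\Lambda=1/\lambda$ and $R_\Lambda=\Lambda^2R(q^2/\Lambda^2)$, and undo the rescaling:
\begin{equation}\label{eq:chiLambda}
 \chi_\Lambda\equiv D_\Lambda T_\lambda\chi=\chi+G-G_\Lambda\,,\qquad G_\Lambda=(-\partial^2+R_\Lambda+\sigma)^{-1}\,.
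\end{equation}
Then $E\circ T_\lambda=\frac12\tr[(-\partial^2+\sigma)\chi_\Lambda-R_\Lambda G_\Lambda]$. With $\dot R_\Lambda=\Lambda\partial_\Lambda R_\Lambda$ and $w_\Lambda=G_\Lambda\dot R_\Lambda G_\Lambda$, its derivative with respect to $\ln\Lambda$ is $\frac12\tr[G_\Lambda^{-1}w_\Lambda-\dot R_\Lambda G_\Lambda]=0$.

\subsubsection{Asymptotic expansion}

We write $\mathcal O(\lambda^p)$ for a functional which, after division by $\lambda^p$, obeys the bounds (b) uniformly in $\lambda\in(0,1]$. The construction rests on the following statement. \emph{For every regular $S$ there are numbers $c_a(S)$ such that}
\begin{equation}\label{eq:key}
 S\circ T_\lambda=\sum_{a\in\{0,1,2,E\}}c_a(S)\,\lambda^{-\vartheta_a}O_a+\mathcal O(\lambda^2)\,,\qquad
 c_E(S)=2\,\frac{\partial}{\partial q^2}S^{(1)}(m_*;0,q)\Big|_{q=0}\,.
\end{equation}

To prove it, we first expand $T_\lambda\chi$. Each $\chi$-derivative of a bilocal field such as $T_\lambda\chi$ is a plane wave in $X$ times a distribution in the momentum $q$ conjugate to $z$. We call the field $\mathcal O(\lambda^p)$ if these distributions, integrated against even test functions obeying (b), are $\mathcal O(\lambda^p)$, uniformly over test functions with common bounds.

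In $w[\sigma_s]$, the $l$-th derivative of $w$ with respect to $\sigma$ comes with a factor $s^{2l}$, and is evaluated at the mass $s^2u$ and at momenta $sQ_i$. It is smooth in these arguments and decays rapidly in $q$. It is even in $q$ since $w$ is symmetric, and so by reflection invariance it is even under the reversal of all $Q_i$. Taylor's theorem in $s$ thus produces only even powers,
\begin{equation}\label{eq:wexp}
 w[\sigma_s]=w_*(z)+\sum_\alpha s^{\Delta_\alpha}\,o_\alpha(sX)\,w_\alpha(z)+r_s\,,\qquad r_s=\mathcal O(s^6)\,.
\end{equation}
Here $o_\alpha$ runs over $\sigma$, $\sigma^2$ and $\partial_\mu\partial_\nu\sigma$, with $\Delta_\alpha=2,4,4$, and the $w_\alpha$ are field-independent. By the same argument, the functional $\rho[\sigma_s]$ defined by \eqref{eq:gap} has an expansion of this form. Inserting \eqref{eq:wexp} into \eqref{eq:T} gives
\begin{equation}\label{eq:three}
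 T_\lambda\chi-\chi_*=D_\lambda(\chi-\chi_*)
 +\sum_\alpha\lambda^{\Delta_\alpha}o_\alpha(\lambda X)\int_\lambda^1\frac{\dd\kappa}\kappa\,\kappa^{d-2-\Delta_\alpha}w_\alpha(\kappa z)
 +\int_\lambda^1\frac{\dd s}s\,D_{\lambda/s}r_s\,.
\end{equation}

We split each bilocal field as $\psi=\pi_0\psi+\pi_2\psi+\pi_>\psi$, into its Taylor terms of degree zero and two in $z$ and the remainder. Then
\begin{equation}
 D_\kappa\pi_2\psi=\kappa^d(\pi_2\psi)(\kappa X,z)\,,\qquad D_\kappa\pi_>\psi=\mathcal O(\kappa^{d+2})\,.
\end{equation}
The second relation holds because an even test function $f(\kappa q)$ differs from its quadratic Taylor polynomial by $\mathcal O(\kappa^4)$. We treat the three parts of \eqref{eq:three} in turn.
\begin{itemize}
\item The part $\pi_0$ is the diagonal. By the gap equation it equals $2(\rho[\sigma_\lambda]-\rho_*)$, which is a combination of the $\lambda^{\Delta_\alpha}o_\alpha(\lambda X)$ up to $\mathcal O(\lambda^6)$. In particular, the contributions of order $\lambda^{d-2}$ cancel.
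\item In the part $\pi_2$, the first term is proportional to $\lambda^d$. The $\kappa$-integral equals $\pi_2w_\alpha\,(1-\lambda^{d-\Delta_\alpha})/(d-\Delta_\alpha)$, with no logarithm since $d\neq2,4$. The last term is $\lambda^d\int_\lambda^1\dd s\,s^{-d-1}(\pi_2r_s)(\lambda X/s,z)$. Moving its lower limit to zero changes it by $\mathcal O(\lambda^6)$.
\item In the part $\pi_>$, the first term is $\mathcal O(\lambda^{d+2})$. The coefficient of $\dd\kappa/\kappa$ is $\mathcal O(\kappa^{d+2-\Delta_\alpha})$. Since $d>2$, the lower limit can be moved to zero, which changes the term by $\mathcal O(\lambda^{d+2})$. The last term is of order $\int_\lambda^1\dd s\,s^5(\lambda/s)^{d+2}$, which is $\mathcal O(\lambda^{d+2})$ since $d<4$.
\end{itemize}
Altogether,
\begin{equation}\label{eq:Texp}
 T_\lambda\chi=\chi_*+\sum_\alpha\lambda^{\Delta_\alpha}o_\alpha(\lambda X)\,f_\alpha(z)+\lambda^d\,t_{\mu\nu}(\lambda X)\,z^\mu z^\nu+\mathcal O(\lambda^{d+2})\,.
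\end{equation}
The functions $f_\alpha$ are field-independent, and $t_{\mu\nu}$ depends on $\chi$ but not on $\lambda$.

We now apply Taylor's formula to $S$ about $\chi_*$. This is allowed by (b) and (c), because the segments from $m_*$ to $T_\lambda m$ stay in a bounded set of backgrounds. Count powers of $\lambda$ per unit volume. The displacement is $\mathcal O(\lambda^2)$, so the cubic remainder is $\mathcal O(\lambda^6)$. The vertex $S^{(2)}$ is smooth and even in the total momentum $\lambda Q$, so the quadratic term is a multiple of $\lambda^4\sigma^2$ up to $\mathcal O(\lambda^{d+2})$. In the linear term, $\sigma$ and $\sigma^2$ are multiplied by numbers and the total derivative $\partial_\mu\partial_\nu\sigma$ drops out. The factor $z^\mu z^\nu$ acts on $S^{(1)}$ as $-\partial_{q_\mu}\partial_{q_\nu}$ at $q=0$, which gives $-\delta^{\mu\nu}c_E(S)$.

Including the factor $\lambda^{-d}$ from the volume, we obtain \eqref{eq:key} with $-\int t_{\mu\mu}$ in place of $E$. To identify the two, take $S=E$. This is the kinetic term plus a functional of $\rho$, so $c_E(E)=1$. Since $E\circ T_\lambda=E$, the terms of order $\lambda^0$ give $-\int t_{\mu\mu}=E$. This proves \eqref{eq:key}.

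\subsubsection{Inversion}

The four powers in \eqref{eq:key} are distinct and smaller than two. Hence the $c_a$ are linear and $c_a(O_b)=\delta_{ab}$. Integrating \eqref{eq:generator} and comparing expansions gives $c_a(\cL S)=-\vartheta_ac_a(S)$. For $a=E$, this uses the absence of a logarithm in \eqref{eq:key}.

Put $S^\perp=S-\sum_ac_a(S)O_a$, so that $S^\perp\circ T_\lambda=\mathcal O(\lambda^2)$. \emph{Let $S$ be regular and $\operatorname{Re}\theta>-2$. If $\theta$ differs from all $\vartheta_a$, the equation $(\cL+\theta)H=S$ has the unique regular solution}
\begin{equation}\label{eq:inverse}
 H=\sum_a\frac{c_a(S)}{\theta-\vartheta_a}\,O_a+\int_0^1\frac{\dd\lambda}\lambda\,\lambda^\theta\,S^\perp\circ T_\lambda\,.
\end{equation}
\emph{If $\theta=\vartheta_a$, it is solvable if and only if $c_a(S)=0$. In that case \eqref{eq:inverse} without the $a$-th term is the unique regular solution with $c_a(H)=0$.}

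Indeed, the integral $I$ in \eqref{eq:inverse} converges together with all the bounds (b), and it inherits (a) and (c). The composition law gives $I\circ T_\kappa=\kappa^{-\theta}\int_0^\kappa\dd\lambda\,\lambda^{\theta-1}S^\perp\circ T_\lambda$. This is $\mathcal O(\kappa^2)$, so all $c_a(I)$ vanish, and its derivative at $\kappa=1$ gives $(\cL+\theta)I=S^\perp$. The solvability condition is necessary because $c_a((\cL+\vartheta_a)H)=0$. Finally, a homogeneous solution obeys $H\circ T_\lambda=\lambda^{-\theta}H$. By \eqref{eq:key} it vanishes, unless $\theta=\vartheta_a$ and $H$ is a multiple of $O_a$.

\subsection{Fixed point action}\label{sec:fp}

We normalise the field by $c_E(F)=1$, that is $c_E(F_n)=0$ for $n\geq1$. This sets the wave function renormalisation at $\chi_*$ to one. Our main result is the following.

\emph{For every admissible regulator and $2<d<4$, the equation $\Phi=0$ has exactly one normalised formal solution $(F,\eta)$ with regular coefficients and leading term $F_0$. It is given by}
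\begin{equation}\label{eq:solution}
 \eta_n=-c_E(S_n)\,,\qquad
 F_n=\sum_{j=0}^2\frac{c_j(S_n)}{d-2j}\int\dd^dx\,\sigma^j-\int_0^1\frac{\dd\lambda}\lambda\,S_n^\perp\circ T_\lambda\,.
\end{equation}

The proof is by induction. If the orders below $n$ are regular, then $S_n$ is regular by subsection \ref{sec:hierarchy}. Equation \eqref{eq:ordern} is the case $\theta=\vartheta_E=0$ of the inversion problem, with $S=-S_n-\eta_nE$. Since $c_E(E)=1$, it is solvable for exactly one value of $\eta_n$. Then \eqref{eq:inverse} gives the unique normalised $F_n$, which is regular. This closes the induction.

Without the normalisation condition, the only freedom at each step is to add a multiple of $E$ to $F_n$. No ultraviolet cutoff or bare action enters \eqref{eq:solution}, and all its integrals converge.

\subsection{A perfect truncation at all orders}\label{sec:perfect}

We can now see why the expansion about constant fields does not close at order $1/N$ \cite{Knorr}. The vector field $\cD\chi-w$ in $\cL$ vanishes at no constant $\chi$, because $w$ depends on $z$. It therefore couples each vertex to a higher one of the same order in $1/N$. At $N=\infty$ only its diagonal matters, and this vanishes at the minimum of the potential, which explains the perfect coordinates of \cite{Aoki}. The zero of the full vector field is $\chi_*$.

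Assign the weight $j+2n$ to the vertex $F_n^{(j)}(m_*)$, with its full momentum dependence, and the weight $2n+1$ to $\eta_n$. \emph{For every $M$, the equations for the quantities of weight at most $M$ close and determine these quantities exactly.}

To show this, take $j$ derivatives of \eqref{eq:ordern} at $m_*$. The vertex $F_n^{(j+1)}$ is multiplied by $\cD\chi_*-w_*=0$ and drops out. By \eqref{eq:B}, the source contains only $\eta_l$ and $F_l^{(i)}$ with $l<n$ and $i\leq j+2$, all of weight at most $j+2n$. The number $\eta_n$ is absent for $j=0$, because $E$ vanishes at $\chi_*$. The solution \eqref{eq:solution} respects the same ordering. First, $T_\lambda$ fixes $m_*$. Second, $c_0$, $c_1$, $c_E$ and $c_2$ involve vertices up to order $0$, $1$, $1$ and $2$, and they multiply functionals whose expansions about $\chi_*$ start at these orders. In particular, each $\eta_n$ is obtained by finitely many quadratures.

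\subsection{Critical exponents}\label{sec:exponents}

Let $\widehat\cL=\cL+\sum_{n\geq1}N^{-n}\cL_n$ be the linearisation of $\Phi$ about the fixed point at fixed $\eta$. Each $\cL_n$ preserves regularity, by the argument of subsection \ref{sec:hierarchy}. A perturbation $e^{-\theta t}P$ obeys $(\widehat\cL+\theta)P=0$. We expand $P=\sum_nN^{-n}P_n$ with regular $P_n$ and $P_0\neq0$, and $\theta=\sum_nN^{-n}\theta_n$.

\emph{Up to normalisation, there are exactly four eigenperturbations with $\operatorname{Re}\theta_0>-2$.} At leading order, the inversion result forces $P_0=O_a$ and $\theta_0=\vartheta_a$ for some $a$. Normalise $P$ by $c_a(P)=1$. At order $n$,
\begin{equation}
 (\cL+\vartheta_a)P_n=-\sum_{l=1}^n(\cL_l+\theta_l)P_{n-l}\,.
\end{equation}
The solvability condition gives $\theta_n=-\sum_{l=1}^nc_a(\cL_lP_{n-l})$, and \eqref{eq:inverse} then gives $P_n$.

The case $a=0$ is the volume term, and $a=E$ will turn out to be the rescaling of the field. The cases $a=1,2$ define $\theta=1/\nu$ and $\theta=-\omega$. The fixed point thus has exactly one non-trivial relevant direction, with all $O(N)$-invariant scalar derivative interactions taken into account.

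We will also need that these eigenvalues are simple. For a formal series $H$ of regular functionals and a formal series $\beta$ of numbers,
\begin{equation}\label{eq:simple}
 (\widehat\cL+\theta)H=\beta P\quad\Longrightarrow\quad\beta=0\ \text{ and }\ H\propto P\,.
\end{equation}
For the proof, subtract a multiple of $P$ so that $c_a(H)=0$. Suppose that $n$ is the lowest order at which $(H,\beta)$ does not vanish. Then $(\cL+\vartheta_a)H_n=\beta_nO_a$. Solvability gives $\beta_n=0$ and uniqueness gives $H_n=0$, a contradiction.

\subsection{Regulator dependence}\label{sec:regdep}

\emph{The series $\eta$, $\nu$ and $\omega$ are the same for all admissible regulators.} The proof combines the uniqueness established above with the known response of the effective action to a change of regulator \cite{Pawlowski,PSSW}, see also \cite{LM,Bonanno}. Since our solution was not obtained from a functional integral, we derive this response from the flow equation.

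Let $\delta_A$ be the variation $\delta R=A$, $\delta F=B_A$, where $A(q^2)$ is smooth and rapidly decaying. Put $\cG=(F_{\phi\phi}+R)^{-1}$, $W=\cG A\cG$ and $\tilde W=\cG\tilde A\cG$. In condensed notation, with indices on $F$ denoting $\phi$-derivatives,
\begin{equation}\label{eq:commute}
 \delta_{\tilde A}B_A=-\frac1{2N}\Tr[A\cG\tilde A\cG]+\frac1{4N^2}W_{ij}\tilde W_{kl}F_{ijkl}-\frac1{2N^2}W_{ij}\tilde W_{kl}\,\cG_{mn}F_{ikm}F_{jln}\,.
\end{equation}
This is symmetric in $A$ and $\tilde A$. Passing to $\chi$ only amounts to contracting the $O(N)$ indices, and each loop momentum is cut off by $A$ or $\tilde A$. The symmetry therefore holds for our series order by order.

For a dimensionful solution $F_k$ and $A_k=Z_kk^2A(q^2/k^2)$, it gives
\begin{equation}
 \partial_tB_{A_k}=B_{\partial_tA_k}+\delta_{\partial_tR_k}B_{A_k}=B_{\partial_tA_k}+\delta_{A_k}B_{\partial_tR_k}\,.
\end{equation}
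This says that $F_k+\alpha B_{A_k}$ solves the flow with regulator $R_k+\alpha A_k$ to first order in $\alpha$. Also, $F_k[(1+\alpha)\chi]$ solves the flow with regulator $(1+\alpha)R_k$. In dimensionless variables neither transformation depends explicitly on $t$. Both therefore map fixed points to fixed points with the same $\eta$, and eigenperturbations to eigenperturbations with the same $\theta$. Combining them with $A=-R$ leaves the regulator unchanged, so
\begin{equation}
 \widehat E=\tr[F'\chi]-B_R=\partial\Phi/\partial\eta=E+\mathcal O(1/N)
\end{equation}
obeys $\widehat\cL\widehat E=0$. This is the eigenperturbation $a=E$.

Now join two admissible regulators by the segment $R+\tau A$, $0\leq\tau\leq1$. The estimates above are uniform in $\tau$, and they hold for $\tau$-derivatives as well, since these only insert further factors of $A$ or $\dot A$. So all coefficients of $F$, $\eta$, $P$ and $\theta$ are smooth in $\tau$. Both $(\partial_\tau F,\partial_\tau\eta)$ and $(B_A,0)$ solve the $\tau$-derivative of the fixed point equation. Their difference obeys $\widehat\cL(\partial_\tau F-B_A)=-(\partial_\tau\eta)\widehat E$, and \eqref{eq:simple} gives
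\begin{equation}\label{eq:regdep}
 \partial_\tau\eta=0\,,\qquad\partial_\tau F=B_A+h\widehat E\,,
\end{equation}
where the number $h$ is fixed by the field normalisation.

Thus $\partial_\tau F$ is a combination of the two transformations above. Let $\delta P$ be the change that this combination induces in an eigenperturbation. It solves the $\tau$-derivative of the eigenvalue equation with $\theta$ held fixed. Hence $(\widehat\cL+\theta)(\partial_\tau P-\delta P)=-(\partial_\tau\theta)P$, and \eqref{eq:simple} gives $\partial_\tau\theta=0$. This proves the claim. With $A=0$, the same argument shows that the exponents do not depend on the field normalisation. The second equation in \eqref{eq:regdep} describes the entire regulator dependence of the couplings.

\section{O(N) model at order $1/N$}\label{sec:NLO}

We now evaluate the first step of the recursion. We will use the angular volume $\Omega$ and the coefficient $b$ of the massless bubble, $\int_qq^{-2}(q+Q)^{-2}=b\,Q^{d-4}$:
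\begin{equation}
 \Omega=\frac2{(4\pi)^{d/2}\,\Gamma(\frac d2)}\,,\qquad
 b=\frac{\Gamma(2-\frac d2)\,\Gamma(\frac d2-1)^2}{(4\pi)^{d/2}\,\Gamma(d-2)}\,.
\end{equation}
In $d=3$, $\Omega=1/(2\pi^2)$ and $b=1/8$.

\subsection{Anomalous dimension}

On a background, the density of $S_1$ is $-\frac12\int_Q(m*w)/K$, where $*$ denotes convolution. The variation of $u$ does not depend on the momentum $q$ of the perturbing mode, so
\begin{equation}
 S_1^{(1)}(m_*;0,q)=-\frac12\int_Q\bigg[\frac{w_*(Q+q)}{K_*(Q)}-\frac{(m_**w_*)(Q)\,G_*(Q+q)}{K_*(Q)^2}\bigg]+\text{const}\,.
\end{equation}
Since $\chi_*+G_*$ is the massless propagator, \eqref{eq:K} gives $K_*=\frac12bQ^{d-4}-\frac12m_**m_*$, and the last term decays rapidly. Scaling gives $w_*=(2+Q\cdot\partial_Q)G_*$ and $m_**w_*=(4-d+Q\cdot\partial_Q)K_*$. The integrand of $\eta_1=-c_E(S_1)$ is then a total derivative,
\begin{equation}\label{eq:eta1}
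 \eta_1=\frac1{2d}\int_Q\frac{\partial}{\partial Q_\mu}\bigg(Q_\mu\frac{\partial_Q^2G_*}{K_*}\bigg)=\frac{2(4-d)}d\,\frac\Omega b\,.
\end{equation}
In the last step we used $\partial_Q^2Q^{-2}=2(4-d)Q^{-4}$ on the surface at infinity, where the regulator vanishes.

\subsection{Fixed point action and potential}

Let $K_\Lambda$ be the kernel \eqref{eq:K} built from $G_\Lambda$ and $\chi_\Lambda$ of \eqref{eq:chiLambda}. With $Y=\chi+G$ and pointwise products,
\begin{equation}
 K_\Lambda=\tfrac12Y^2-\tfrac12\chi_\Lambda^2\,,\qquad\Lambda\partial_\Lambda K_\Lambda=-w_\Lambda\chi_\Lambda\,.
\end{equation}
Comparing with \eqref{eq:S1}, we find $S_1\circ T_{1/\Lambda}=\frac12\Lambda\partial_\Lambda\tr\ln K_\Lambda$. Integrating \eqref{eq:ordern} along a characteristic then gives
\begin{equation}\label{eq:integrated}
 F_1\circ T_{1/\Lambda}-F_1=\eta_1E\ln\Lambda+\tfrac12\tr(\ln K_\Lambda-\ln K)\,.
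\end{equation}
By \eqref{eq:key} and the normalisation, the first term consists of multiples of $\Lambda^d$ and $\Lambda^{d-2}$, and terms that vanish as $\Lambda\to\infty$. Therefore
\begin{equation}\label{eq:F1}
 F_1=\operatorname*{f.p.}_{\Lambda\to\infty}\ \tfrac12\tr(\ln K-\ln K_\Lambda)\,,
\end{equation}
where the finite part drops the multiples of $\Lambda^dO_0$, $\Lambda^{d-2}O_1$ and $E\ln\Lambda$. A determinant of this type is expected from the auxiliary field method \cite{Moshe,MaLee}. Equation \eqref{eq:F1} gives the subtraction that turns it into a fixed point for any admissible regulator.

To find the potential, take a constant field. Then
\begin{equation}
 K(Q)=\frac12\int_qG(q)G(q+Q)+2\rho\,G(Q)\,,\qquad e=u\rho-\frac12\int_qRG\,,
\end{equation}
where $e$ is the density of $E$. Let $\hat m=T_{1/\Lambda}m$, and let $\hat K$ be its kernel \eqref{eq:K}. We split the trace in \eqref{eq:F1} at $|Q|=\Lambda$ and put $Q=\Lambda p$:
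\begin{equation}\label{eq:split}
 \int_Q\ln\frac K{K_\Lambda}=\int_{|Q|<\Lambda}\ln\frac{2K}{bQ^{d-4}}
 +\Lambda^d\bigg\{\int_{|p|>1}\ln\Big(1+\frac{\hat m*\hat m}{2\hat K}\Big)-\int_{|p|<1}\ln\frac{2\hat K}{bp^{d-4}}\bigg\}\,.
\end{equation}
For $|p|>1$, one of the two momenta in the convolution exceeds $1/2$. There $\hat m$ is a smooth, rapidly decaying function with an expansion in $u/\Lambda^2$. The braces can thus be expanded with \eqref{eq:Texp}. They produce no logarithm, and their contribution to the finite part is a multiple of $e$.

The large-$Q$ behaviour of $K$ follows from that of $\frac12Y^2$ at short distance. Write $Y=Y_s+Y_r$, where $Y_s$ is the solution of $(-\partial^2+u)Y_s=\delta$ of the form $|x|^{2-d}$ times a power series in $ux^2$. The rest $Y_r$ is smooth and obeys $(-\partial^2+u)Y_r=2e$ at $x=0$. The gap equation sets $y\equiv Y_r(0)$ to zero, but we keep $y$ for the next subsection. The term $\frac12Y_s^2$ gives the non-analytic part of the standard massive bubble. The term $Y_sY_r$ gives $y/(Q^2+u)+(4-d)(2e-uy)/(dQ^4)+\dots$. Together,
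\begin{equation}\label{eq:largeQ}
 K=\frac b2\,Q^{d-4}\Big(1+\frac{4u}{Q^2}\Big)^{\frac{d-3}2}+\frac y{Q^2}+\frac{2(4-d)e-4uy}{d\,Q^4}+\mathcal O(Q^{-6})\,.
\end{equation}
With $y=0$, the $1/N$ correction to the fixed point potential is the convergent integral
\begin{equation}\label{eq:v1}
 v_1(\rho)=\frac12\int_Q\bigg[\ln\frac{2K(Q)}{b\,Q^{d-4}}-\frac{2(d-3)u}{Q^2}-\frac{4(4-d)\,e}{d\,b}\,\frac{\Theta(|Q|-1)}{Q^d}\bigg]+c\,e\,.
\end{equation}
The number $c$ is field-independent and can be removed by changing the field normalisation at order $1/N$.

\subsection{Critical exponents}

Consider the trajectory $F+\epsilon\,e^{-\theta t}P$ with $P_0=O_j$, $j=1,2$, to first order in $\epsilon$. At $t=0$, its leading part follows from adding $\epsilon\int\sigma^j$ to \eqref{eq:F0} before imposing stationarity. This has two effects: the gap equation becomes $y=-2\epsilon ju^{j-1}$, and the constant $-\epsilon j(j-1)u^{j-2}$ is added to $K(Q)$ and $K_\Lambda(Q)$. The characteristics are still given by \eqref{eq:chiLambda}. So \eqref{eq:integrated} holds with $F_1$ replaced by
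\begin{equation}
 F_1+\epsilon\,e^{-\vartheta_jt}\big(P_1-\theta_1\,t\,O_j\big)\,,
\end{equation}
taken at $t=\ln\Lambda$ in the first term and at $t=0$ in the second.

We compare the coefficients of $\ln\Lambda$ at constant field. The rescaled background differs from the unperturbed one with the same $u$ by $\Lambda^{2-d}y\,\delta$. By \eqref{eq:Texp}, the terms with $F_1$ and $P_1$ and the braces in \eqref{eq:split} still give pure powers of $\Lambda$, up to vanishing remainders. If $\ell$ denotes the coefficient of $Q^{-d}$ in the expansion of $\ln K$, we are left with
\begin{equation}\label{eq:logs}
 -\epsilon\,\theta_1u^j=\eta_1e-\tfrac12\Omega\,\ell\,.
\end{equation}

To find $\ell$, factor out the first term of \eqref{eq:largeQ} and expand the logarithm. For $2<d<4$ and to first order in $\epsilon$, only its linear term contains $Q^{-d}$. Using $(1+4x)^{(3-d)/2}=1-2(d-3)x+2(d-1)(d-3)x^2+\dots$, we get
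\begin{equation}
 \ell=\frac4b\bigg[\frac{4-d}d\,e-\frac{(d-1)(d-2)}d\,uy-\epsilon j(j-1)(d-1)(d-3)u^j\bigg]\,.
\end{equation}
The terms with $e$ cancel in \eqref{eq:logs}, which confirms \eqref{eq:eta1} independently. The remaining terms give
\begin{equation}
 \theta_1=\frac{2\Omega}b\,j(d-1)\bigg[\frac{2(d-2)}d-(j-1)(d-3)\bigg]\,.
\end{equation}
Up to terms of order $N^{-2}$, we thus have
\begin{equation}
 \eta=\frac{\eta_1}N\,,\qquad
 \frac1\nu=d-2+\frac{2(d-1)(d-2)}{4-d}\,\frac{\eta_1}N\,,\qquad
 \omega=4-d-2(d-1)^2\,\frac{\eta_1}N\,.
\end{equation}
In three dimensions, $\eta=8/(3\pi^2N)$, $\nu=1-32/(3\pi^2N)$ and $\omega=1-64/(3\pi^2N)$. These agree with the diagrammatic results \cite{Ma,Moshe}.

\section{Summary}\label{sec:summary}

We have extended the exact FRG fixed point of the $O(N)$ model from $N=\infty$ to all orders in $1/N$, for a general admissible regulator. In terms of the bilocal invariant, each order obeys a first order linear equation. Its characteristics run into the configuration $\chi_*$, whose momentum distribution is $1/q^2-1/(q^2+R)$. For $2<d<4$ the equation has exactly one solvability condition, and this fixes the anomalous dimension. The vertex expansion about $\chi_*$ closes at every order, so the loss of a perfect truncation observed in \cite{Knorr} is a feature of expanding about constant fields.

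Uniqueness of the solution implies that $\eta$, $\nu$ and $\omega$ are regulator-independent at all orders, while the couplings change according to \eqref{eq:regdep}. The formulas \eqref{eq:F1} and \eqref{eq:v1} give a benchmark with non-zero anomalous dimension, against which truncations can be tested regulator by regulator.

We have not treated regulators of finite smoothness or with power-law tails, the higher irrelevant exponents, or the Gross-Neveu model, for which the positivity used in subsection \ref{sec:hierarchy} needs a replacement. It also remains open whether the series is asymptotic to a fixed point at finite $N$. A proof would require bounds on \eqref{eq:solution} that control the growth with the order.

\end{document}
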